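\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Undiscounted Markov chain BSDEs by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cohen's existence and uniqueness theorem for Backward
Stochastic Differential Equations driven by a countable state Markov chain and
terminated at an unbounded stopping time. Along a sufficiently sparse sequence
of times, the chance of stopping acts as a discount factor, and the equation
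becomes a contraction in a weighted supremum norm. The only results imported
from stochastic analysis are martingale representation and Girsanov's theorem
for point processes. The proof yields the best constant in the growth bound,
which corrects the original constant for some exponents. We also verify the
hypotheses for hitting times by a direct argument.
\end{abstract}

\section{Introduction}
The theory of nonlinear Backward Stochastic Differential Equations (BSDEs)
began with Pardoux and Peng \cite{PP}, for Brownian noise and a fixed horizon.
Cohen and Elliott \cite{CE08, CE12} developed it for Markov chains and for
general filtrations. When the horizon is unbounded, something must make the
distant future negligible. This is usually a monotonicity condition on the
driver, which plays the part of discounting, as in Darling and Pardoux
\cite{DP}, Briand and Hu \cite{BH} and, for chains, Cohen and Hu \cite{CH}.

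Cohen \cite[Theorem 3]{C} showed that discounting can be replaced by moment
bounds on the terminal time, uniform over a family of changes of measure. His
proof is the only one of this theorem that we know. It starts from the $L^2$
theory on finite horizons, extends Girsanov measures to infinite time, and
represents the solutions of truncated equations by linearisation. H\"older's
inequality shows that these form a Cauchy sequence. The limit must then be
identified as a solution, and uniqueness needs a further estimate. Related work
includes Lin, Ren, Touzi and Yang \cite{LRTY}, who treat Brownian equations
under moment conditions that are likewise uniform over changes of measure, and
Confortola, Fuhrman and Jacod \cite{CFJ}, who reduce point process BSDEs on a
finite horizon to ordinary differential equations.

Here we take as the unknown the sequence of values of $Y$ at deterministic
times $t_0<t_1<\cdots$. Solving backwards from each $t_{k+1}$ to $t_k$ defines
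a map on such sequences, and if the gaps are long enough this map halves
distances. Its fixed points are exactly the solutions, so existence and
uniqueness come together and no limit is taken in the equation. Each step
involves only bounded variables on a bounded interval. We therefore need no
$L^2$ theory of BSDEs, and every measure we use is equivalent to the original
one.

Several ingredients are borrowed. That termination produces a contraction in a
weighted supremum norm is a classical idea in dynamic programming \cite{V, BT}.
The change of measure is that of \cite{BH, C}. Applying it to $|Y|$, and
bounding $Z$ by the jumps of $Y$, are devices from \cite[Section 2]{CH}. The
exponential norm in Lemma \ref{lem:finite} is Bielecki's. We prove what we use
of these.

One correction is needed. The solution is claimed in \cite{C} to satisfy
$|Y_t|\leq(1+c)K(t)$, and this is false for some exponents. We prove the bound
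$(1+\kappa c)K(t)$ with an explicit $\kappa\leq2$ that cannot be lowered, so we
recover the original bound for all parameters for which it is true (Remark
\ref{rem:sharp}). Our hypotheses are no stronger than those of \cite{C}, and
uniqueness holds in a larger class.

We set up the equation and prove two lemmas on finite horizons (Section
\ref{basic}), then prove the theorem (Section \ref{main}), and finally check
its hypotheses for hitting times (Section \ref{hitting}).

\subsection{BSDEs on Markov chains}\label{basic}

Let $X$ be a c\`adl\`ag Markov chain under $\bP$, whose states are the basis
vectors $e_i$ of $\bR^N$, $N\leq\infty$, and let $\{\F_t\}$ be its completed
natural filtration. The rate of jumping from $e_j$ to $e_i$ is $(A_t)_{ij}$,
the columns of $A_t$ sum to zero, and all entries are bounded in absolute value
by some $q>0$. Put $M_t=X_t-X_0-\int_0^tA_uX_{u-}du$, and write $z^*$ for the
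transpose of $z$. Given a finite stopping time $\tau$, an $\F_\tau$-measurable
$\xi$ and a predictable driver $f(\omega,t,y,z)$, we study
\begin{equation}\label{eq:BSDE}
Y_t=\xi+\int_t^\tau f(u,Y_{u-},Z_u)\,du-\int_{]t,\tau]}Z_u^*dM_u,
\qquad 0\leq t\leq\tau.
\end{equation}
A solution consists of an adapted c\`adl\`ag $Y$ and a predictable $Z$ whose
integral is a square-integrable martingale on bounded intervals.

Let $J^i$ count the jumps into $e_i$. Its intensity is
$a^i_t=e_i^*A_tX_{t-}I_{\{X_{t-}\neq e_i\}}$, and $\sum_ia^i_t\leq q$.
Replacing $Z^i_t$ by $(Z^i_t-Z_t^*X_{t-})I_{\{a^i_t>0\}}$ does not change the
stochastic integral. We always use this normalised version, so that $Z^i_t=0$
when $a^i_t=0$, and
\[Z_t^*dM_t=\sum_iZ^i_t\,(dJ^i_t-a^i_t\,dt).\]
Normalised processes which agree $d\bP\times dt$-a.e.\ are identified.

\begin{definition}
Fix $\gamma\in\,]0,1]$. A driver is \emph{$\gamma$-balanced} if
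\[f(t,y,z)-f(t,y,z')=(z-z')^*(\lambda-A_tX_{t-}),\]
where the entries of $\lambda=\lambda(\omega,t,z,z')$ sum to zero, and each is
the corresponding entry of $A_tX_{t-}$ times a factor in
$[\gamma,\gamma^{-1}]$.
\end{definition}

This is \cite[Definition 3]{C} without its further conditions on $\lambda$,
which we do not need. Such a driver is unaffected by normalising $z$. Suppose
also that
\begin{equation}\label{eq:mono}
\frac{f(t,y,z)-f(t,y',z)}{y-y'}\in[-c,0]\qquad\text{for }y\neq y'.
\end{equation}
Then, for bounded normalised $z,z'$,
\begin{equation}\label{eq:driver}
f(t,y,z)-f(t,y',z')=-r\,(y-y')+\sum_i(\vartheta^i-1)\,a^i_t\,(z-z')^i
\end{equation}
for some $r\in[0,c]$ and $\vartheta^i\in[\gamma,\gamma^{-1}]$, which may depend
on all the arguments.

We use two classical facts about marked point processes; see Jacod \cite{J} or
Br\'emaud \cite[Chapter VIII]{B}.
\begin{itemize}
\item \emph{Representation.} Every bounded martingale is the sum of its initial
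value and $\int Z^*dM$, for some predictable $Z$.
\item \emph{Girsanov's theorem.} Let $\theta^i$ be predictable processes with
values in $[\gamma,\gamma^{-1}]$, all equal to $1$ after a deterministic time
$T$. Then
\[L_t=\exp\Big(-\int_0^t\sum_i(\theta^i_u-1)a^i_u\,du\Big)
\prod_{u\leq t:\,X_u\neq X_{u-}}X_u^*\theta_u\]
is a martingale, and under the equivalent probability $d\bQ=L_T\,d\bP$ each
$J^i$ has intensity $\theta^ia^i$. (Integrability is automatic: $L$ is at most
$e^{qT}\gamma^{-n}$, where the number $n$ of jumps before $T$ is
stochastically dominated by a Poisson variable.)
\end{itemize}

\begin{definition}
Let $\cQ$ be the set of all measures $\bQ$ obtained in this way, for all
$T<\infty$.
\end{definition}

This set contains $\bP$. It is part of the family $\cQ_\gamma$ of \cite{C},
which allows the rates to be changed for all time.

Suppose that $dY_t=-g_t\,dt+Z_t^*dM_t$ on $[0,T]$, and that $h$ is a continuous
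deterministic function. Then
\begin{equation}\label{eq:jump}
|Y_t|\leq h(t)\ \text{ for all }t\quad\Longrightarrow\quad
\sup_i|Z^i_t|\leq2h(t)\quad d\bP\times dt\text{-a.e.}
\end{equation}
Indeed, $\Delta Y_t=Z^i_t$ whenever $J^i$ jumps. So the predictable set
$\{|Z^i|>2h\}$ carries no jump of $J^i$, and $a^i=0$ a.e.\ on it. As $Z^i=0$
where $a^i=0$, this set is null.

In the next two lemmas $T<\infty$ is fixed, $f$ satisfies (\ref{eq:driver}),
and $f(\cdot,0,0)$ is bounded on $[0,T]$. A \emph{bounded solution} on $[0,T]$
is a pair with $Y$ bounded and
\[dY_t=-f(t,Y_{t-},Z_t)\,dt+Z_t^*dM_t.\]
By (\ref{eq:jump}), we may take $Z$ bounded too.

\begin{lemma}\label{lem:est}
If $(Y,Z)$ and $(Y',Z')$ are bounded solutions on $[0,T]$, there are
$\bQ,\bQ'\in\cQ$ such that, for all $t\leq T$,
\begin{align}
|Y_t|&\leq E^{\bQ}\Big[|Y_T|+\int_t^T|f(u,0,0)|\,du\,\Big|\,\F_t\Big],
\label{eq:size}\\
|Y_t-Y'_t|&\leq E^{\bQ'}\big[|Y_T-Y'_T|\,\big|\,\F_t\big].\label{eq:diff}
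\end{align}
\end{lemma}

\begin{proof}
Let $s_u=\sign(Y_{u-})$, with $\sign(0)=0$. For $u\leq T$, put
$\theta^i_u=\gamma^{-1}$ if $s_uZ^i_u>0$ and $\theta^i_u=\gamma$ otherwise, and
let $\bQ$ be the corresponding measure. By (\ref{eq:driver}),
\[s_uf(u,Y_{u-},Z_u)\leq|f(u,0,0)|+\sum_i(\theta^i_u-1)\,a^i_u\,s_uZ^i_u.\]
The paths of $Y$ are absolutely continuous between finitely many jumps. Between
jumps $d|Y|=s\,dY$, and at a jump $\Delta|Y|\geq s\,\Delta Y$ by convexity.
Hence
\[|Y_T|-|Y_t|\geq-\int_t^T|f(u,0,0)|\,du
+\sum_i\int_{]t,T]}s_uZ^i_u\,(dJ^i_u-\theta^i_ua^i_u\,du).\]
As $Z$ is bounded, the last term is an increment of a $\bQ$-martingale, and
(\ref{eq:size}) follows. For (\ref{eq:diff}), apply (\ref{eq:size}) to
$(Y-Y',Z-Z')$. Its driver $f(u,Y'_{u-}+y,Z'_u+z)-f(u,Y'_{u-},Z'_u)$ satisfies
(\ref{eq:driver}) and vanishes at $(y,z)=(0,0)$.
\end{proof}

\begin{lemma}\label{lem:finite}
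Each bounded $\F_T$-measurable $\eta$ is the terminal value of exactly one
bounded solution on $[0,T]$.
\end{lemma}

\begin{proof}
Uniqueness of $Y$ follows from (\ref{eq:diff}), and that of $Z$ from
(\ref{eq:jump}) with $h=0$. For existence, give the bounded predictable
processes $g$ the complete norm $\|g\|=\esssup_{\omega,t}e^{\mu t}|g_t|$, where
$\mu>c+2q/\gamma$. Let $Y^g_t=E[\eta+\int_t^Tg_u\,du\,|\,\F_t]$. By
representation, $dY^g=-g\,dt+(Z^g)^*dM$ for some $Z^g$, which is bounded by
(\ref{eq:jump}). So $\Psi(g)_t=f(t,Y^g_{t-},Z^g_t)$ is again bounded and
predictable. Now
\[|Y^g_t-Y^{g'}_t|\leq\mu^{-1}e^{-\mu t}\|g-g'\|,\]
and by (\ref{eq:jump}) each entry of $Z^g_t-Z^{g'}_t$ obeys twice this bound.
Thus (\ref{eq:driver}) gives
$\|\Psi(g)-\Psi(g')\|\leq\mu^{-1}(c+2q/\gamma)\|g-g'\|$. For the fixed point
$g$ of this contraction, $(Y^g,Z^g)$ is the required solution.
\end{proof}

\section{BSDEs to stopping times}\label{main}

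For $0\leq\hat\beta<\beta$, define
\[\kappa=\max_{s\geq0}\ (1+s)^{-(1+\beta)}\int_0^s(1+u^{\hat\beta})\,du\ \leq\ 2.\]

\begin{theorem}\label{thm:main}
Let $\xi$ be $\F_\tau$-measurable. Assume there are $\beta,\tilde\beta>0$ and
nondecreasing $K,\tilde K:\bR^+\to[1,\infty[$ such that, for every $\bQ\in\cQ$
and every $t$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
E^\bQ[|\xi|\,|\,\F_t]\leq K(t),\qquad
E^\bQ[(1+\tau)^{1+\beta}|\,\F_t]\leq K(t),\\
E^\bQ[K(\tau)^{1+\tilde\beta}|\,\F_t]\leq\tilde K(t).
\end{gathered}
\end{equation}
Let $f$ be $\gamma$-balanced, satisfy (\ref{eq:mono}), and have
$|f(t,0,0)|\leq c(1+t^{\hat\beta})$ for some $\hat\beta\in[0,\beta[$. Then
(\ref{eq:BSDE}) has a solution with
\[|Y_t|\leq(1+\kappa c)K(t),\]
and this is the only solution for which $Y_t/K(t)$ is uniformly bounded.
\end{theorem}

\begin{proof}
Replace $f$ by $fI_{\{t\leq\tau\}}$, which preserves (\ref{eq:driver}). Let
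$\D_T$ be the set of bounded $\F_T$-measurable variables $\eta$ which equal
$\xi$ on $\{\tau\leq T\}$, and write $|\eta|_T=\|\eta\|_\infty/K(T)$. The first
condition in (\ref{eq:hyp}) gives $|\xi|I_{\{\tau\leq T\}}\leq K(T)$.

For $\eta\in\D_T$, let $\cE_{t,T}\eta$ be the value at time $t$ of the solution
in Lemma \ref{lem:finite}. It equals $E[\eta+\int_t^Tf\,du\,|\,\F_t]$, which is
$\xi$ on $\{\tau\leq t\}$. So $\cE_{t,T}$ maps $\D_T$ into $\D_t$.

For $\bQ\in\cQ$ and $p=\bQ(\tau>T\,|\,\F_t)$, the last two conditions in
(\ref{eq:hyp}) give $(1+T)p\leq K(t)$ and
$K(T)^{1+\tilde\beta}p\leq\tilde K(t)$. Multiplying the second inequality by
the $\tilde\beta$th power of the first,
\[K(T)\,p\leq\varepsilon(t,T):=
\bigg(\frac{\tilde K(t)K(t)^{\tilde\beta}}{(1+T)^{\tilde\beta}}
\bigg)^{1/(1+\tilde\beta)},\]
which tends to $0$ as $T\to\infty$. For $\eta,\eta'\in\D_T$ we have
$|\eta|\leq|\xi|+\|\eta\|_\infty I_{\{\tau>T\}}$, and $\eta-\eta'$ vanishes
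outside $\{\tau>T\}$. Also
$\int_0^\infty|f(u,0,0)|\,du\leq\kappa c(1+\tau)^{1+\beta}$. Lemma
\ref{lem:est} therefore yields
\begin{align}
|\cE_{t,T}\eta|&\leq(1+\kappa c)K(t)+\varepsilon(t,T)\,|\eta|_T,\label{eq:A}\\
|\cE_{t,T}\eta-\cE_{t,T}\eta'|&\leq\varepsilon(t,T)\,|\eta-\eta'|_T.\label{eq:B}
\end{align}

Starting from $t_0=0$, choose $t_{k+1}\geq t_k+1$ with
$\varepsilon(t_k,t_{k+1})\leq1/2$. Let $\cS$ be the set of sequences
$\eta=(\eta_k)$ with $\eta_k\in\D_{t_k}$ and
$\|\eta\|:=\sup_k|\eta_k|_{t_k}<\infty$. It is a closed subset of a Banach
space, and contains $(\xi I_{\{\tau\leq t_k\}})$. Define
\[\Phi(\eta)_k=\cE_{t_k,t_{k+1}}\eta_{k+1}.\]
As $K\geq1$, (\ref{eq:A}) shows that $\Phi$ maps $\cS$ into itself, and
(\ref{eq:B}) that $\|\Phi(\eta)-\Phi(\eta')\|\leq\frac12\|\eta-\eta'\|$. So
$\Phi$ has a unique fixed point $\eta$.

The bounded solution on $[0,t_{k+1}]$ ending at $\eta_{k+1}$ passes through
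$\eta_k$. By Lemma \ref{lem:finite}, it extends the one on $[0,t_k]$ ending at
$\eta_k$. Together these define a pair $(Y,Z)$ on $\bR^+$, with $Y_t=\xi$ on
$\{\tau\leq t\}$. Right continuity gives $Y_\tau=\xi$, so $(Y,Z)$ solves
(\ref{eq:BSDE}). By (\ref{eq:A}),
$|Y_t|\leq(1+\kappa c)K(t)+\varepsilon(t,t_k)\|\eta\|$ whenever $t_k\geq t$.
Letting $k\to\infty$ proves the stated bound.

Conversely, let $(Y',Z')$ solve (\ref{eq:BSDE}) with $Y'/K$ bounded, and set
$Y'=\xi$, $Z'=0$ after $\tau$. This is a bounded solution on each $[0,t_k]$, so
$(Y'_{t_k})$ is a fixed point of $\Phi$ in $\cS$. Thus $Y'_{t_k}=\eta_k$ for
all $k$, and $(Y',Z')=(Y,Z)$ by Lemma \ref{lem:finite}.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant $1+\kappa c$ is optimal for all $\beta$, $\hat\beta$ and $c$. Let
$\tau$ be the constant time $s$ at which the maximum defining $\kappa$ is
attained, and take $\xi=K\equiv(1+s)^{1+\beta}$,
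$\tilde K=K^{1+\tilde\beta}$ and $f=c(1+t^{\hat\beta})$. All the hypotheses
hold, here and in \cite{C}, and every solution has $Y_0=(1+\kappa c)K$.

The constant $1+c$ of \cite{C} is therefore valid exactly when $c=0$ or
$\kappa\leq1$. This includes every $\beta\geq1$, since then
$1+u^{\hat\beta}\leq(1+\beta)(1+u)^\beta$. For an explicit failure, take
$\beta=1/10$, $\hat\beta=0$, $c=1$, $\tau\equiv3$, $f\equiv2$ and
$\xi=K\equiv5>4^{1.1}$. Then $Y_0=11$, whereas $(1+c)K=10$.
\end{remark}

\section{Exponential bounds for hitting times}\label{hitting}

In \cite{C}, the conditions (\ref{eq:hyp}) are checked for hitting times by
combining a coupling estimate from \cite{CH} with a comparison of auxiliary
BSDEs. A lower bound on the density $L$ lets us use the usual geometric trials
argument \cite[Section 10.11]{W} instead.

\begin{theorem}\label{thm:hit}
Suppose $\bP(\tau\leq t+\ell\,|\,\F_t)\geq\delta$ for all $t$, where
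$\ell,\delta>0$. Then there are $\rho,C>0$ such that
$E^\bQ[e^{\rho(\tau-t)^+}|\,\F_t]\leq C$ for all $\bQ\in\cQ$ and all $t$.
\end{theorem}

\begin{proof}
Let $n$ be the number of jumps in $]t,t+\ell]$, and put $m=2q\ell/\delta$.
Markov's inequality gives $\bP(n>m\,|\,\F_t)\leq\delta/2$. On $\{n\leq m\}$ we
have $L_{t+\ell}/L_t\geq e^{-q\ell/\gamma}\gamma^m$. By Bayes' rule,
\[\bQ(\tau\leq t+\ell\,|\,\F_t)\geq\delta':=
\tfrac12\,\delta\,e^{-q\ell/\gamma}\gamma^m.\]
Successive conditioning gives $\bQ(\tau>t+k\ell\,|\,\F_t)\leq(1-\delta')^k$, so
any $\rho>0$ with $e^{\rho\ell}(1-\delta')<1$ will do.
\end{proof}

\begin{corollary}
Let $X$ be time-homogeneous and uniformly ergodic, with invariant law $\pi$,
and let $\tau$ be the first hitting time of a set $\Xi$ with $\pi(\Xi)>0$. If
$|\xi|$ is at most a constant times $(1+\tau)^{1+\beta}$, then (\ref{eq:hyp})
holds with $K(t)$ a multiple of $(1+t)^{1+\beta}$.
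\end{corollary}

\begin{proof}
By uniform ergodicity, there is an $\ell$ with
$\bP(X_{t+\ell}\in\Xi\,|\,\F_t)\geq\pi(\Xi)/2$ for all $t$, so Theorem
\ref{thm:hit} applies. Since $1+\tau\leq(1+t)(1+(\tau-t)^+)$, we obtain
$E^\bQ[(1+\tau)^b|\,\F_t]\leq C_b(1+t)^b$ for each $b>0$. Take $b=1+\beta$ and
$b=(1+\beta)(1+\tilde\beta)$.
\end{proof}

\section{Conclusions}
Cohen's theorem follows from one pathwise inequality for $|Y|$ and two uses of
Banach's fixed point theorem, the first within a bounded interval and the
second across intervals. The moment conditions serve only to bound the data and
to make $K(T)\,\bQ(\tau>T\,|\,\F_t)$ uniformly small for large $T$. The
iterates of $\Phi$ from $(\xi I_{\{\tau\leq t_k\}})$ are the truncated
solutions of \cite{C}, sampled at the times $t_k$. Their convergence is thus a
consequence of the proof, and no longer a step in it.

\end{document}
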